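\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vl}{\operatorname{vl}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}

\title{Verbal width is infinite without acylindricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a group has infinite verbal width, and in fact trivial
positive theory, as soon as it has a non-elementary action on a
hyperbolic space with two inequivalent loxodromic elements. New examples
include the identity components of the homeomorphism and diffeomorphism
groups of closed orientable surfaces of positive genus. We also bound the
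growth of verbal length from below by $n/\log n$, which is sharp for
products of squares.
\end{abstract}

\section{Verbal width and hyperbolic actions}

A {\em counting quasi-morphism} records how often a pattern occurs along a
geodesic. In a general hyperbolic space the count has an error which
destroys its residue modulo $d$. In this note we remove the error by making
a random choice, and we apply the result to {\em verbal subgroups}.

Let $w$ be a non-trivial element of the free group on $x_1,\dots,x_k$. For
a group $G$, write $w[G]$ for the set of values $w(g_1,\dots,g_k)$ and
$w(G)$ for the subgroup they generate. The {\em verbal length} $\vl_w$ is
the word length on $w(G)$ with respect to $w[G]^{\pm1}$, and its supremum
is the {\em width} of $w(G)$. Let $d=d(w)\ge0$ be the greatest common
divisor of the exponent sums of the variables in $w$. Substituting powers
of one element shows that every $d$-th power is a value of $w$. So only the
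case $d\neq1$ is of interest.

Let $G$ act by isometries on a geodesic space $X$ with base point $o$. We
write $|x-y|$ for the distance and $(x|y)_z=\frac12(|x-z|+|y-z|-|x-y|)$,
and we assume that $X$ is $\delta$-hyperbolic for some $\delta>0$:
$$(x|z)_u\ge\min\{(x|y)_u,(y|z)_u\}-\delta\qquad\text{for all }u,x,y,z\in X.$$
The action is {\em non-elementary} if two loxodromic elements are
{\em independent}, that is, have no common fixed point at infinity.
Following Bestvina and Fujiwara \cite{bf}, loxodromic elements $p,q$ are
{\em equivalent}, $p\sim q$, if there is a $B$ such that
$$|ko-o|\le B\quad\text{and}\quad|kp^mo-q^no|\le B$$
can be solved with $k\in G$ and $m,n>0$ arbitrarily large. The action
satisfies the {\em Bestvina--Fujiwara condition} if it is non-elementary
and not all loxodromic elements are equivalent. Non-elementary acylindrical
actions satisfy it \cite[Proposition 6]{bf}, but it does not require any
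form of properness.

Our main theorem is the following.

\begin{thm}\label{width}
If $G$ has an action satisfying the Bestvina--Fujiwara condition and
$d(w)\ne1$, then $w(G)$ has infinite width.
\end{thm}

The conclusion is due to Rhemtulla \cite{rhem} for free groups, to Myasnikov
and Nikolaev \cite{mn} for non-elementary hyperbolic groups, and to
Bestvina, Bromberg and Fujiwara \cite{bbf} for acylindrically hyperbolic
groups. The difficult case is $d\ge2$. There it is not enough to have many
real valued quasi-morphisms, since these can exist on a divisible
group \cite{ff}.

A first order sentence about groups is {\em positive} if it is built from
equations using only $\wedge,\vee,\forall,\exists$. A group has
{\em trivial positive theory} if each positive sentence that it satisfies
holds in all groups. A bound on the width of $w(G)$ is a positive sentence
which fails in free groups when $d(w)\ne1$. Thus the next result strengthens
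Theorem \ref{width}.

\begin{thm}\label{positive}
If $G$ has an action satisfying the Bestvina--Fujiwara condition, then $G$
has trivial positive theory.
\end{thm}

For free groups this goes back to Merzlyakov \cite{merz}. It was proved by
Casals-Ruiz, Garreta and de la Nuez Gonz\'alez \cite{cgn} for irreducible
actions on trees with weak small cancellation elements, and by Andr\'e and
Fruchter \cite{af} for acylindrically hyperbolic groups. We need neither a
tree nor acylindricity, and we do not use the Rips machine.

We will prove Theorem \ref{width} in a quantitative form. Let $E_R$ be the
set of elements of $G$ that move some point of $X$ by at most $R$. Let
$\vl_{w,R}(g)\in[0,\infty]$ be the least number of elements of
$w[G]^{\pm1}\cup E_R$ whose product is $g$. Then $\vl_{w,R}\le\vl_w$ on $w(G)$.

\begin{thm}\label{growth}
Under the Bestvina--Fujiwara condition, $G$ has a free subgroup $F$ of rank
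two with the following property. Given $w$ with $d(w)\ne1$ and $R\ge0$,
there is $c>0$ such that for every large $n$ some $f\in w(F)$ of length at
most $n$ in $F$ satisfies
$$\vl_{w,R}(f)\ge cn\ \text{ if }d(w)=0,\qquad
\vl_{w,R}(f)\ge cn/\log n\ \text{ if }d(w)\ge2.$$
\end{thm}

For $d\ge2$ the elements constructed in \cite{bbf} give a lower bound of
order $\sqrt n$. Neither the hypothesis nor the bound in
Theorem \ref{growth} can be improved.

\begin{thm}\label{sharp}
\begin{enumerate}
\item If a non-elementary action of $G$ fails the Bestvina--Fujiwara
condition, then every element of $G$ is a product of two elements of
$E_{8\delta}$.
\item Let $G$ be any finitely generated group. Suppose that $d(w)=2$, or
that $w=x_1^d[x_2,x_3]$ with $d\ge2$. Then $\vl_w(g)=O(n/\log n)$ for all
$g\in w(G)$ of length at most $n$.
\end{enumerate}
\end{thm}

So among non-elementary actions, the Bestvina--Fujiwara condition is
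equivalent to $\vl_{w,R}$ being unbounded for every $R$. Without the
condition the width itself can be finite: every element of $PSL_2(\R)$ is
a $d$-th power. On the other hand, a group can have trivial positive theory
and no action with a loxodromic element \cite{cfh}.

Bowden, Hensel and Webb \cite[Section 5]{bhw} verified the
Bestvina--Fujiwara condition for the action of $\mathrm{Diff}_0$ of a
surface on the fine curve graph, and remarked in their Section 3 that the
arguments also apply to $\mathrm{Homeo}_0$. These groups are simple, so they
are not acylindrically hyperbolic. A map supported in a disk fixes an
essential curve and therefore lies in $E_0$. This gives:

\begin{cor}
Let $G$ be the identity component of the group of diffeomorphisms, or of
homeomorphisms, of a closed orientable surface of positive genus. Then $G$
has trivial positive theory. For all $d\ge2$ and $n\ge1$, some element of
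$G$ is not a product of $n$ maps each of which is a $d$-th power or is
supported in a disk.
\end{cor}

\subsection{An outline of the proof for squares}

Take $w=x_1^2$. In a free group, the argument of \cite{bbf} counts with
signs the copies of many non-overlapping words. For a given product, all
but three of these counts are exactly additive. So nearly all the counts are
even on a product of few squares, and an element with many odd counts has
large verbal length.

In a hyperbolic space a geodesic contains a pattern only up to some error.
Whatever error we allow, there may be borderline copies all along the
geodesic, and two sides of a thin triangle may disagree about arbitrarily
many of them. In \cite{bbf} this problem is avoided by using a
hyperbolically embedded subgroup, which we do not have.

Instead we give each candidate copy a real number that measures, in a visual
metric, how far the endpoints of the geodesic are from those of a geodesic
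that really contains it. For the $j$-th candidate from the center of a
triangle, the numbers given by the two adjacent sides differ by at most
$2^{-j}$. We accept a candidate if its number is below a threshold $t$,
chosen uniformly in $(0,1]$. The expected number of disagreements is then
at most $\sum2^{-j}$, however large the triangle is. Reading the accepted
patterns in order gives a random map from $G$ to a free group, where the
argument above applies. The use of exponential convergence to make errors
summable is in the spirit of Mineyev's bicombing \cite{min}.

\section{Retracting onto a free subgroup}\label{retract}

Let $F$ be a free group of finite rank at least two, with a basis containing
$a$ and $b$. Let $S$ be the set of {\em letters}, that is, basis elements
and their inverses. We write $|f|$ for the length of $f\in F$ and $\|f\|$
for the least number of conjugates of letters whose product is $f$. Then
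$\|f^{-1}f'\|$ is a bi-invariant metric on $F$. Inserting or deleting one
letter in a word moves it a distance at most one in this metric.

\begin{thm}\label{random}
Suppose that the action of $G$ satisfies the Bestvina--Fujiwara condition.
There are an embedding $F<G$, a constant $C$, and maps $\Phi_t:G\to F$ for
$0<t\le1$, such that $t\mapsto\Phi_t(g)$ is a step function for each $g$ and:
\begin{enumerate}
\item $\Phi_t(f)=f$ for $f\in F$, and $\Phi_t(g^{-1})=\Phi_t(g)^{-1}$ for $g\in G$;
\item $|\Phi_t(g)|\le|o-go|$;
\item $\int_0^1\|\Phi_t(g)\Phi_t(h)\Phi_t(gh)^{-1}\|\,dt\le C$ for all $g,h\in G$;
\item $\int_0^1\|\Phi_t(g)\|\,dt\le2C+R$ for all $g\in E_R$.
\end{enumerate}
\end{thm}

We prove this in Sections \ref{marks} and \ref{threshold}. If $\sigma$ is a
word of length $m$ and $\mathbf g$ is a tuple in $G$, then (1), (3) and
bi-invariance give
\begin{equation}\label{words}
\int_0^1\big\|\sigma(\Phi_t\mathbf g)\,\Phi_t(\sigma(\mathbf g))^{-1}\big\|\,dt\le Cm.
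\end{equation}
This reduces lower bounds for verbal length to the free group. For $f\in F$,
let $\|f\|_w$ be the least number of factors needed to write $f$ as a
product of elements of $w[F]^{\pm1}$ and conjugates of letters.

\begin{prop}\label{transfer}
For all $f\in F$ we have $\|f\|_w\le(1+C|w|+2C+R)\vl_{w,R}(f)$.
\end{prop}

\begin{proof}
Suppose that $\vl_{w,R}(f)=n<\infty$. Then $f=\sigma(\mathbf g)$, where
$\sigma$ is a product of $n$ words, each either a copy of $w^{\pm1}$ or a
single variable that is assigned an element of $E_R$. By (\ref{words}) and
(4) there is a $t$ for which $\|\sigma(\Phi_t\mathbf g)f^{-1}\|$ and the
norms of the images of the factors from $E_R$ add up to at most
$n(C|w|+2C+R)$. The other factors of $\sigma(\Phi_t\mathbf g)$ lie in
$w[F]^{\pm1}$.
\end{proof}

As a first application we treat the easier half of Theorem \ref{growth}.

\begin{proof}[Proof of Theorem \ref{growth} when $d(w)=0$]
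As $F$ contains free groups of every finite rank, there is a non-trivial
$f\in w(F)$. After conjugating we may assume it is cyclically reduced. Let $H$
be the homogenization of the Brooks quasi-morphism \cite{brooks} that counts
copies of $f$ minus copies of $f^{-1}$. Since $f$ is not conjugate to
$f^{-1}$, we have $H(f)\ge1$. The function $H$ is bounded on conjugates of
letters. It is bounded on $w[F]^{\pm1}$ because the exponent sums of $w$
vanish. Hence $\|f^n\|_w$ grows linearly in $n$, and
Proposition \ref{transfer} applies.
\end{proof}

\begin{remark}
Any homogeneous quasi-morphism $H$ on $F$ is Lipschitz for the metric
$\|f^{-1}f'\|$. So $g\mapsto\int_0^1H(\Phi_t(g))\,dt$ is a quasi-morphism on
$G$ that extends $H$. Thus Theorem \ref{random} replaces the extension
theorem of Hull and Osin \cite{ho} that is used in \cite{bbf}.
\end{remark}

\section{Some facts about marked geodesics}\label{marks}

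Geodesics are oriented and parametrized by arc length from $0$. If $\gamma$
is a geodesic from $u$ to $v$ and $x\in X$, the four point condition gives
\begin{equation}\label{project}
\big|x-\gamma\big((x|v)_u\big)\big|\le(u|v)_x+2\delta,
\qquad\text{where }(x|v)_u=|u-x|-(u|v)_x.
\end{equation}
The following lemma is also standard.

\begin{lemma}\label{chain}
If $(x_{j-1}|x_{j+1})_{x_j}\le\kappa$ and $|x_j-x_{j+1}|>2\kappa+3\delta$
for all $j$, then $(x_i|x_k)_{x_j}\le\kappa+2\delta$ whenever $i\le j\le k$.
\end{lemma}

\begin{proof}
If $(x_i|x_j)_{x_{j-1}}\le\kappa+\delta$ then
$(x_i|x_{j-1})_{x_j}>\kappa+2\delta$, and hyperbolicity gives
$(x_i|x_{j+1})_{x_j}\le\kappa+\delta$. By induction the last two
inequalities hold for all $i<j$. By symmetry
$(x_{j+1}|x_k)_{x_j}>\kappa+2\delta$ for $k>j$. One more use of
hyperbolicity finishes the proof.
\end{proof}

Say that a geodesic segment from $x$ to $y$ {\em follows} a loxodromic
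element $p$ with error $B$ if $|x-ko|\le B$ and $|y-kp^no|\le B$ for some
$k\in G$ and $n\ge0$.

\begin{lemma}\label{overlap}
Let $p\not\sim q$ be loxodromic.
\begin{enumerate}
\item For every $B$ there is an $L$ such that, if two subsegments of a
geodesic follow $p$ and $q$ with error $B$, then their intersection has
length at most $L$.
\item The products $(p^mo|q^no)_o$ with $m,n\ge0$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
By stability of quasi-geodesics, a subsegment of a segment that follows $p$
or $q$ with error $B$ follows the same element with an error
$B'=B'(B,p,q)$. So the intersection in (1) follows both $p$ and $q$ with
error $B'$. If such intersections could be arbitrarily long we would have
$p\sim q$, with constant $2B'$.

For (2), let $\gamma,\gamma'$ be geodesics from $o$ to $p^mo,q^no$ and let
$r=(p^mo|q^no)_o$. Then $|\gamma(r)-\gamma'(r)|\le4\delta$. Hence
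$\gamma[0,r]$ follows both $p$ and $q$ with uniformly bounded error, and (1)
bounds $r$.
\end{proof}

From now until Section \ref{sharpness} we assume the Bestvina--Fujiwara
condition. Any two loxodromic elements are both independent of some third
one, so there are two that are independent and inequivalent. Under this
hypothesis \cite[Proposition 2]{bf} provides loxodromic elements
$p_1,p_2,\dots$ with $p_i\not\sim p_i^{-1}$ and $p_i\not\sim p_j^{\pm1}$ for
$i\ne j$. (It is stated for graphs, but $X$ is equivariantly quasi-isometric
to a graph.) Assign a different one, $\alpha_s$, to each letter $s\in S$,
and put $\omega_s=\alpha_{s^{-1}}^{-1}$. The $2|S|$ elements
$\alpha_s,\omega_s$ are pairwise inequivalent. We choose constants in the
following order.
\begin{itemize}
\item $\kappa$ is a bound as in Lemma \ref{overlap}(2) for all pairs of
these elements.
\item $K_0=6(\kappa+2\delta)$ and $K=K_0+4\delta$.
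\item $L\ge1$ satisfies Lemma \ref{overlap}(1) for all the pairs, with
$B=K+2\delta$. Put $\ell=3L+K$.
\item $N\ge1$ is so large that $|o-\alpha_s^No|\ge\ell+2K$ for all $s$. Put
$D=\max_s|o-\alpha_s^No|$.
\end{itemize}
The rule $s\mapsto\alpha_s^N\omega_s^N$ respects inverses, so it defines a
homomorphism $F\to G$, which we suppress from the notation.

A {\em mark} is a pair $P=(k,s)\in G\times S$. It has a {\em label} $s$ and
three points
$$P_-=ko,\qquad P_0=k\alpha_s^No,\qquad P_+=kso.$$
The group $G$ acts on marks by left multiplication. The {\em reverse} mark
$\bar P=(ks,s^{-1})$ has the same three points in the opposite order. For
$u,v\in X$ define
\begin{align}
e_P(u,v)&=|u-P_-|+|P_--P_0|+|P_0-P_+|+|P_+-v|-|u-v|\notag\\
&=2(u|v)_{P_-}+2(P_-|v)_{P_0}+2(P_0|v)_{P_+}.\label{excess}
\end{align}
Note that $e_{\bar P}(v,u)=e_P(u,v)$. We say that $P$ lies {\em along}
$(u,v)$ if $e_P(u,v)\le K$, and then we call $\pi(P)=|u-P_0|$ its
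{\em position}.

Suppose that $P$ lies along $(u,v)$, and fix a geodesic $\gamma$ from $u$ to
$v$. The triangle inequality gives $(u|v)_x\le K/2$ for $x=P_-,P_0,P_+$, and
also
$$|u-P_-|\le\pi(P)-\ell-K,\qquad|u-P_+|\ge\pi(P)+\ell+K.$$
Put $\pi_\pm(P)=(P_\pm|v)_u$. By (\ref{project}) the segments
$\gamma[\pi_-(P),\pi(P)]$ and $\gamma[\pi(P),\pi_+(P)]$ have length at least
$\ell$, and they follow $\alpha_s$ and $\omega_s$ respectively with error
$K+2\delta$. We call them the first and second {\em halves} of $P$.

\begin{lemma}\label{separate}
If $P$ and $Q$ lie along $(u,v)$, then either $|\pi(P)-\pi(Q)|>\ell$, or
$|\pi(P)-\pi(Q)|\le L$ and the two labels are equal.
\end{lemma}

\begin{proof}
Suppose that $0\le\pi(Q)-\pi(P)\le\ell$. The segment $\gamma[\pi(P),\pi(Q)]$
lies in the second half of $P$ and the first half of $Q$. These follow
inequivalent elements, so its length is at most $L$. The two first halves
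then overlap in length at least $\ell-L>L$, so the labels are equal.
\end{proof}

Since $\ell>2L$, any set $\A$ of marks along $(u,v)$ splits into
{\em clusters}. Positions differ by at most $L$ within a cluster and by more
than $\ell$ between clusters. Each cluster has a label. There are at most
$|u-v|/\ell$ clusters, although a cluster may be infinite. Let
$W_u(\A)\in F$ be the product of the labels of the clusters in order of
increasing position. It depends only on $u$ and $\A$. The clusters of a
subset of $\A$ are its non-empty intersections with the clusters of $\A$.

For a mark along $(u,v)$ we have
\begin{equation}\label{twoends}
|u-v|\le|u-P_0|+|v-P_0|\le|u-v|+K.
\end{equation}
As $L+K<\ell$, reversal takes the clusters of $\A$ to the clusters of the
set $\bar\A$ of marks along $(v,u)$, in the opposite order. Therefore
\begin{equation}\label{reverse}
W_v(\bar\A)=W_u(\A)^{-1}.
\end{equation}

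\begin{lemma}\label{read}
Let $f\in F$, and let $\A$ be a set of marks along $(o,fo)$ that contains
every $P$ with $e_P(o,fo)\le K_0$. Then $W_o(\A)=f$.
\end{lemma}

\begin{proof}
If $f=1$ there are no marks along $(o,fo)$. Otherwise write $f=s_1\cdots s_n$
as a reduced word and let $P^j=(s_1\cdots s_{j-1},s_j)$. Consider the
sequence
$$o=P^1_-,\ P^1_0,\ P^1_+=P^2_-,\ \dots,\ P^n_0,\ P^n_+=fo.$$
The Gromov products at its corners have the form
$(\omega_{s_j^{-1}}^No|\omega_{s_j}^No)_o$ or
$(\alpha_{s_j^{-1}}^No|\alpha_{s_{j+1}}^No)_o$, so they are at most
$\kappa$. By Lemma \ref{chain} and (\ref{excess}) we get
$e_{P^j}(o,fo)\le K_0$. Thus $P^j\in\A$. The halves of $P^1,\dots,P^n$ tile
the geodesic in order, so these marks are in distinct clusters, which spell
$f$.

It remains to see that there are no other clusters. Let $Q\in\A$. If
$\gamma(\pi(Q))$ is in the first half of $P^j$, that half meets the second
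half of $Q$ in length at least $\min\{\ell,\pi(P^j)-\pi(Q)\}$. This is at
most $L$, so $Q$ is in the cluster of $P^j$. If $\gamma(\pi(Q))$ is in the
second half of $P^j$, use the first half of $Q$ in the same way.
\end{proof}

\section{Choosing the threshold at random}\label{threshold}

For $x\in X$ set $q_x(y,z)=2^{-(y|z)_x/\delta}$ when $y\neq z$, and
$q_x(y,y)=0$. Then $q_x(y,z)\le2\max\{q_x(y,y'),q_x(y',z)\}$. Let
$\rho_x(y,z)$ be the infimum of $\sum q_x(y_{i-1},y_i)$ over finite chains
from $y$ to $z$. Frink's lemma \cite{frink} says that for a symmetric
function satisfying this inequality,
$$\tfrac14q_x\le\rho_x\le q_x.$$
So $\rho_x$ is a metric on $X$, and $\rho_{kx}(ky,kz)=\rho_x(y,z)$ for
$k\in G$. Put $T=D+K+3\delta$ and define
$$m_P(u,v)=2^{T/\delta}\,\inf\big\{\rho_{P_0}(u,u')+\rho_{P_0}(v,v')\ :\
e_P(u',v')\le K_0\big\}.$$
The pair $(u',v')=(P_-,P_+)$ shows that this is finite. Clearly
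$m_{kP}(ku,kv)=m_P(u,v)=m_{\bar P}(v,u)$, and $m_P(u,v)=0$ if
$e_P(u,v)\le K_0$.

\begin{lemma}\label{soft}
\begin{enumerate}
\item If $m_P(u,v)<2$ then $P$ lies along $(u,v)$.
\item If $|u-P_0|\le(v|z)_u-T-j\delta$ then $|m_P(u,v)-m_P(u,z)|\le2^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are $u',v'$ with $e_P(u',v')\le K_0$ such that $q_{P_0}(u,u')$ and
$q_{P_0}(v,v')$ are less than $8\cdot2^{-T/\delta}=2^{-(D+K)/\delta}$. If
$u\ne u'$ then $(u|u')_{P_0}>D+K$, so $(u|u')_{P_-}>K$. Since
$(u'|v')_{P_-}\le K_0/2$, hyperbolicity gives
$(u|v')_{P_-}\le(u'|v')_{P_-}+\delta$. By (\ref{excess}),
$e_P(u,v')\le K_0+2\delta$, and this is also true if $u=u'$. Now
$(u|v')_{P_+}\le K_0/2+\delta<K-\delta$, so the same argument for $\bar P$
lets us replace $v'$ by $v$. We get $e_P(u,v)\le K_0+4\delta=K$.

(2) We have $(v|z)_{P_0}\ge(v|z)_u-|u-P_0|\ge T+j\delta$. The difference in
question is at most $2^{T/\delta}\rho_{P_0}(v,z)\le2^{-j}$.
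\end{proof}

For $0<t\le1$ define
$$\A_t(u,v)=\{P:m_P(u,v)<t\},\qquad r_t(u,v)=W_u(\A_t(u,v)).$$
A cluster of $\{P:m_P(u,v)<2\}$ contributes its label to $r_t(u,v)$ exactly
when $t$ exceeds the infimum of $m_P(u,v)$ over the cluster. So $r_t(u,v)$
is a step function of $t$. By construction and (\ref{reverse}),
\begin{equation}\label{basic}
r_t(ku,kv)=r_t(u,v)=r_t(v,u)^{-1},\qquad|r_t(u,v)|\le|u-v|.
\end{equation}

\begin{prop}\label{triangle}
There is a constant $C$ such that for all $u,v,z\in X$,
$$\int_0^1\|r_t(u,v)\,r_t(v,z)\,r_t(z,u)\|\,dt\le C.$$
\end{prop}

\begin{proof}
Let $\lambda_u=(v|z)_u-T$ and
$$A_t^{uv}=W_u\big(\{P\in\A_t(u,v):|u-P_0|\le\lambda_u\}\big).$$
Define $\lambda_v,\lambda_z$ and the five other words by permuting $u,v,z$.
Note that $\lambda_u+\lambda_v=|u-v|-2T$.

We first cut each side into three pieces. The word $A_t^{uv}$ is spelled by
the clusters of $\A_t(u,v)$ that contain a mark with $|u-P_0|\le\lambda_u$,
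and these come first. By (\ref{reverse}), the word $(A_t^{vu})^{-1}$ is
spelled by the clusters that contain a mark with $|v-P_0|\le\lambda_v$, and
these come last. By (\ref{twoends}) a mark of the second kind has position
at least $\lambda_u+2T>\lambda_u+L$, so no cluster is used twice. Again by
(\ref{twoends}), the marks in the remaining clusters have positions between
$\lambda_u$ and $\lambda_u+2T+K$. Hence
\begin{equation}\label{pieces}
r_t(u,v)=A_t^{uv}\,c_t^{uv}\,(A_t^{vu})^{-1},\qquad
|c_t^{uv}|\le C_0:=1+(2T+K)/\ell.
\end{equation}

Next we compare the two sides that leave $u$. Let $\mathcal B$ be the set of
marks with $m_P(u,v)<2$ and $|u-P_0|\le\lambda_u$. They all lie along
$(u,v)$. By Lemma \ref{soft}(2) with $j=0$, the sets of marks defining
$A_t^{uv}$ and $A_t^{uz}$ are both contained in $\mathcal B$. Number the
clusters of $\mathcal B$ as $\mathcal C_0,\mathcal C_1,\dots$ in order of
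decreasing position, and put
$$\tau_j=\inf_{P\in\mathcal C_j}m_P(u,v),\qquad
\tau'_j=\inf_{P\in\mathcal C_j}m_P(u,z).$$
Positions in $\mathcal C_j$ are at most $\lambda_u-j\ell\le\lambda_u-j\delta$,
so $|\tau_j-\tau_j'|\le2^{-j}$ by Lemma \ref{soft}(2). The cluster
$\mathcal C_j$ contributes its label to $A_t^{uv}$ exactly when $t>\tau_j$,
and to $A_t^{uz}$ exactly when $t>\tau'_j$. So one word is obtained from the
other by inserting or deleting a letter for each $j$ such that $t$ lies
between $\tau_j$ and $\tau_j'$. It follows that
\begin{equation}\label{leg}
\int_0^1\|(A_t^{uz})^{-1}A_t^{uv}\|\,dt\le\sum_j|\tau_j-\tau_j'|\le2.
\end{equation}

By (\ref{pieces}), the product $r_t(u,v)r_t(v,z)r_t(z,u)$ is conjugate to
$$c_t^{uv}\,\big[(A_t^{vu})^{-1}A_t^{vz}\big]\,
c_t^{vz}\,\big[(A_t^{zv})^{-1}A_t^{zu}\big]\,
c_t^{zu}\,\big[(A_t^{uz})^{-1}A_t^{uv}\big].$$
Applying (\ref{leg}) at each vertex, we may take $C=3C_0+6$.
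\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Set $\Phi_t(g)=r_t(o,go)$. By Lemma \ref{read} the composition
$F\to G\to F$ is the identity, so $F$ embeds in $G$. The rest of (1), and
(2), follow from (\ref{basic}). Property (3) is Proposition \ref{triangle}
for the points $o,go,gho$.

For (4), suppose that $|x-gx|\le R$. Apply Proposition \ref{triangle} to the
triangles $(o,x,go)$ and $(x,gx,go)$. We find that the average distance from
$\Phi_t(g)$ to
$$r_t(o,x)\,r_t(x,gx)\,r_t(gx,go)=r_t(o,x)\,r_t(x,gx)\,r_t(o,x)^{-1}$$
is at most $2C$. This last element has norm at most $R$ by (\ref{basic}).
\end{proof}

\section{Many approximate homomorphisms}

We now adapt the counting argument of \cite{bbf}, using words of logarithmic
length and allowing values in any group. Similar maps between free groups
appear in \cite{hs}. For $i\ge1$, add $1$ to each binary digit of $i$ to get
a sequence $\epsilon_1,\dots,\epsilon_k\in\{1,2\}$, and put
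$$V_i=ab^{\epsilon_1}ab^{\epsilon_2}\cdots ab^{\epsilon_k}ab^3,\qquad U_i=aV_i.$$
Then $|U_i|\le3\log_2i+8$ and $|U_i|\to\infty$. The word $U_i$ is positive,
and it contains $a^2$ only at its beginning and $b^3$ only at its end. It
follows that in a reduced word, distinct occurrences of words from the list
$U_1^{\pm1},U_2^{\pm1},\dots$ are disjoint.

Let $\Gamma$ be a group and let $\phi:\{1,2,\dots\}\to\Gamma$ be a function.
Define $\Psi_\phi:F\to\Gamma$ by reading a reduced word from left to right
and recording $\phi(i)^{\pm1}$ at each occurrence of $U_i^{\pm1}$. Note that
$\Psi_\phi(f^{-1})=\Psi_\phi(f)^{-1}$.

\begin{lemma}\label{exact}
Let $\sigma$ be a word of length $m$ and let $\mathbf f$ be a tuple in $F$.
There is a set $Z$ of at most $3m+4\|\sigma(\mathbf f)\|$ indices such that
$\sigma(\Psi_\phi\mathbf f)=1$ for every $\Gamma$ and every $\phi$ that is
trivial on $Z$.
\end{lemma}

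\begin{proof}
Given $f,f'\in F$, write $f=xy$, $f'=y^{-1}z$ and $ff'=xz$ as reduced words.
In each of the three, at most one occurrence crosses the dividing point. If
$\phi$ is trivial on the indices of these occurrences, then
$\Psi_\phi(ff')=\Psi_\phi(f)\Psi_\phi(f')$. So by excluding at most $3m$
indices we ensure that
$\sigma(\Psi_\phi\mathbf f)=\Psi_\phi(\sigma(\mathbf f))$.

A conjugate of a letter has a reduced form $xsx^{-1}$, in which at most one
occurrence contains the middle letter. If $\phi$ is trivial on its index,
then $\Psi_\phi(xsx^{-1})=1$. So by excluding at most $4k$ further indices
we ensure that $\Psi_\phi$ kills a given product of $k$ such conjugates.
\end{proof}

We can now finish the proof of Theorem \ref{growth}, and with it that of
Theorem \ref{width}.

\begin{proof}[Proof of Theorem \ref{growth} when $d=d(w)\ge2$]
Let
$$f_m=a^dV_1^d\,a^dV_2^d\cdots a^dV_m^d\in w(F).$$
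The subword $a^2b$ occurs exactly once in each block $a^dV_i^d$, and $U_i$
begins there. So $f_m$ contains each of $U_1,\dots,U_m$ exactly once, and
it contains no $U_i^{-1}$.

Let $n=\|f_m\|_w$. Then $f_m$ differs from a product of at most $n$ elements
of $w[F]^{\pm1}$ by an element of norm at most $n$. Apply Lemma \ref{exact}
to the word of length at most $1+n|w|$ that expresses this difference. We
get a set $Z$ with $|Z|\le3+(3|w|+4)n$.

Suppose that some $i\le m$ is not in $Z$. Take $\Gamma=\Z/d$, with
$\phi(i)=1$ and $\phi(j)=0$ for $j\neq i$. Then $\Psi_\phi(f_m)=1$ is a sum
of values of $w^{\pm1}$ in $\Z/d$. This is impossible, since all these
values are zero. Therefore
$$\|f_m\|_w\ge\frac{m-3}{3|w|+4},\qquad\text{while}\qquad
|f_m|\le dm(3\log_2m+8).$$
The theorem now follows from Proposition \ref{transfer}.
\end{proof}

For positive sentences we follow Merzlyakov's strategy \cite{merz} of
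turning a solution at a sufficiently complicated tuple into a formal
solution.

\begin{proof}[Proof of Theorem \ref{positive}]
After adding dummy variables, a positive sentence true in $G$ has the form
$$\forall x_1\exists y_1\cdots\forall x_k\exists y_k\quad
\bigvee_{\Sigma}\ \bigwedge_{\sigma\in\Sigma}\sigma(x_1,y_1,\dots,x_k,y_k)=1,$$
where $\Sigma$ runs over finitely many finite sets of words. Let $m$ bound
the total length of each $\Sigma$, and fix an integer $M>(3+4C)m$.

We choose $f_1,h_1,\dots,f_k,h_k$ in turn. At step $j$, take a set $I_j$ of
$M$ indices, disjoint from the earlier sets, such that
$$|U_i|>|o-h_{j'}o|\qquad\text{for all }i\in I_j\text{ and }j'<j.$$
Put $f_j=\prod_{i\in I_j}U_i$. Then choose $h_j\in G$ so that the rest of
the sentence remains true in $G$ when $x_j=f_j$ and $y_j=h_j$. At the end,
$\mathbf g=(f_1,h_1,\dots,f_k,h_k)$ solves one of the systems $\Sigma$.

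By (\ref{words}) there is a $t$ with
$\sum_{\sigma\in\Sigma}\|\sigma(\Phi_t\mathbf g)\|\le Cm$. Lemma \ref{exact}
then gives a set $Z$ of fewer than $M$ indices such that
$\Psi_\phi\Phi_t\mathbf g$ solves $\Sigma$ whenever $\phi$ is trivial on $Z$.
Pick $i_j\in I_j\setminus Z$ for each $j$. Let $\Gamma$ be the free group on
$x_1,\dots,x_k$, let $\phi(i_j)=x_j$, and let $\phi$ be trivial elsewhere.

Since $\Phi_t(f_j)=f_j$, we have $\Psi_\phi\Phi_t(f_j)=x_j$. By
Theorem \ref{random}(2), the words $U_{i_{j+1}}^{\pm1},\dots,U_{i_k}^{\pm1}$
are too long to occur in $\Phi_t(h_j)$. So $Y_j=\Psi_\phi\Phi_t(h_j)$ is a
word in $x_1,\dots,x_j$ alone. The tuple $(x_1,Y_1,\dots,x_k,Y_k)$ solves
$\Sigma$ in the free group. Hence the choices $y_j=Y_j(x_1,\dots,x_j)$ show
that the sentence holds in every group.
\end{proof}

\section{Sharpness}\label{sharpness}

The actions in Theorem \ref{sharp}(1) are closely related to the isotropic
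actions studied by Osin and Oyakawa \cite{oo}. We give a direct argument.

\begin{lemma}\label{flip}
Let $k\in G$ and $x\in X$. If $|x-k^2x|\le|x-kx|+4\delta$ then
$k\in E_{8\delta}$. Otherwise $k$ is loxodromic.
\end{lemma}

\begin{proof}
Let $2r=|x-kx|$ and $\beta=(x|k^2x)_{kx}$. The inequality says that
$\beta\ge r-2\delta$. Suppose it holds, and let $y$ be the midpoint of a
geodesic from $x$ to $kx$. Then $(y|x)_{kx}=(ky|k^2x)_{kx}=r$, so
$(y|ky)_{kx}\ge r-4\delta$ and $|y-ky|\le8\delta$. If it fails, then
Lemma \ref{chain} applies to the points $k^jx$. It shows that $|x-k^jx|$
increases by at least $2(r-\beta-2\delta)>0$ at each step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $h\in G$. By Lemma \ref{flip} we may assume that $h$ is loxodromic, and
then $h\sim h^{-1}$. So there are a constant $B$, arbitrarily large $m,n$,
and elements $k$ with $|ko-o|\le B$ and $|kh^mo-h^{-n}o|\le B$. The distances
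$|o-h^mo|$ and $|o-h^no|$ differ by at most $2B$. By stability of
quasi-geodesics, $|h^mo-h^no|$ is bounded. Thus $k_1=h^nk$ exchanges $o$ and
$h^no$ up to an error independent of $n$. The same is true of
$k_2=k_1^{-1}h$, because $h$ moves both points by $|o-ho|$. For $i=1,2$ the
distance $|o-k_i^2o|$ therefore stays bounded while $|o-k_io|\to\infty$. By
Lemma \ref{flip}, for large $n$ both factors of $h=k_1k_2$ lie in
$E_{8\delta}$.
\end{proof}

The order $n/\log n$ is familiar from the work of Calegari and Maher
\cite{cm} on stable commutator length. The upper bound uses the standard
device of sorting short blocks.

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Every $d$-th power is a value of $w$. Every commutator has verbal length at
most three, since for $d=2$ it is a product of three squares. So $w(G)$ has
finite index in $G$. It is therefore finitely generated and undistorted, and
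$\vl_w$ is at most a constant times word length in $G$.

Fix a symmetric generating set with $r\ge2$ elements, and put
$k=\lfloor\frac12\log_rn\rfloor$ for large $n$. Cut a shortest word for $g$
into at most $n/k$ blocks of length $k$ and a shorter remainder. There are
at most $\sqrt n$ different blocks. Moving a block to another place
multiplies the element by one commutator, so with at most $n/k$ commutators
we can bring equal blocks together. With at most $\sqrt n$ conjugates of
$d$-th powers we can then reduce each multiplicity below $d$. What is left
is an element of $w(G)$ of length at most $dk\sqrt n+k$. Hence
$\vl_w(g)=O(n/k+k\sqrt n)=O(n/\log n)$.
\end{proof}

We do not know the exact order of growth for every word, for instance for
$x_1^d$ with $d$ large. However, it is a question about free groups. Suppose
that $G$ is finitely generated and satisfies the Bestvina--Fujiwara
condition, that $F$ is a free group of finite rank mapping onto $G$, and
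that $E_R$ contains the images of the letters. Then the maxima of
$\vl_{w,R}$ and of $\|\cdot\|_w$ on the balls of radius $n$ in $G$ and in
$F$ have the same order of growth. One inequality comes from the surjection
and the other from Proposition \ref{transfer}.

\end{document}
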